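# A dimension count for post-Lie algebra structures on semisimple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde and Gubarev proved that a post-Lie algebra structure on a pair $(\mathfrak g,\mathfrak n)$, with $\mathfrak g$ semisimple and $\mathfrak n$ simple, forces $\mathfrak g\cong\mathfrak n$. They also determined all $\mathfrak g$ that occur for $\mathfrak n=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. We give short proofs of both theorems from textbook Lie theory, using one trace computation and a count of the roots of height at most two. The method also shows that $\mathfrak g\cong\mathfrak n$ whenever $\mathfrak g$ is unimodular and $\mathfrak n$ is semisimple.

## 1. Introduction

All Lie algebras are complex and finite-dimensional. Let $\mathfrak g$ and $\mathfrak n$ have brackets $[\,,]$ and $\{\,,\}$. A *post-Lie algebra structure* (PA-structure) on $(\mathfrak g,\mathfrak n)$ is an identification of the underlying vector spaces together with a bilinear product satisfying

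$$x\cdot y-y\cdot x=[x,y]-\{x,y\},\tag{1}$$
$$[x,y]\cdot z=x\cdot(y\cdot z)-y\cdot(x\cdot z),\tag{2}$$
$$x\cdot\{y,z\}=\{x\cdot y,z\}+\{y,x\cdot z\}.\tag{3}$$

A Lie algebra is *unimodular* if $\operatorname{tr}\operatorname{ad}x=0$ for all $x$. Semisimple, reductive and perfect Lie algebras are unimodular.

The paper [BG1] has two main results, Theorems 3.1 and 4.1. The first is the case of the following theorem in which $\mathfrak g$ is semisimple and $\mathfrak n$ is simple.

**Theorem A.** *Suppose $(\mathfrak g,\mathfrak n)$ admits a PA-structure, with $\mathfrak g$ unimodular and $\mathfrak n$ semisimple. Then $\mathfrak g$ is semisimple, has the same rank as $\mathfrak n$, and has at most as many simple ideals as $\mathfrak n$. If $\mathfrak g$ or $\mathfrak n$ is simple, then $\mathfrak g\cong\mathfrak n$.*

To state the second, let $w_1,\dots,w_m$ be linear forms, called *weights*, on a vector space $\mathfrak a$. Define
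$$\mathfrak d(w_1,\dots,w_m)=\mathfrak a\ltimes\langle v_1,\dots,v_m\rangle,\qquad [a,v_i]=w_i(a)v_i,$$
with both factors abelian. This algebra is unimodular exactly when $\sum w_i=0$. Taking $\mathfrak a=\mathbb C$ gives $\mathfrak r_2=\mathfrak d(1)$ and $\mathfrak r_{3,\lambda}=\mathfrak d(1,\lambda)$. As in [BG1, Theorem 4.1], $\lambda=0$ is allowed.

**Theorem B.** *The pair $(\mathfrak g,\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$ admits a PA-structure if and only if $\mathfrak g$ is isomorphic to one of:*

- **(a)** $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$;
- **(b)** $\mathfrak{sl}_2\oplus\mathfrak r_{3,\lambda}$ *with* $\lambda\ne-1$;
- **(c)** $\mathfrak r_2\oplus\mathfrak r_2\oplus\mathfrak r_2$;
- **(d)** $\mathfrak d(w_1,\dots,w_4)$, *where $\dim\mathfrak a=2$, the $w_i$ span $\mathfrak a^*$, and $\sum w_i\neq0$.*

*These are exactly the algebras of types (1)–(8) in [BG1, Theorem 4.1].*

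### Previous proofs

For $\mathfrak g$ simple and $\mathfrak n$ semisimple, the isomorphism $\mathfrak g\cong\mathfrak n$ is due to Burde, Dekimpe and Vercammen [BDV]. For $\mathfrak n$ simple, the proofs known to me all rest on decomposition theorems.

- The proof in [BG1] uses Onishchik's results on decompositions of simple Lie algebras [O]. It also uses Koszul's theorem [K]: a reductive Lie algebra that is the vector space direct sum of two subalgebras reductive in it is isomorphic to their direct product.
- The extension to reductive $\mathfrak g$ in [BG2, Theorem 4.1] uses Onishchik's classification table.
- Burde, Dekimpe and Monadjem [BDM1, Theorem 3.3] proved $\mathfrak g\cong\mathfrak n$ for $\mathfrak g$ semisimple and $\mathfrak n$ arbitrary, using Onishchik and Koszul. Gubarev, Li, Sheng and Wang [GLSW, Theorem 4.2] gave another proof for inner structures, again using Onishchik.

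When both algebras are semisimple, one can also apply Koszul's theorem directly to $\mathfrak n\oplus\mathfrak n$. That places the whole difficulty in the cited theorem.

The only proof of the classification that I know is the one in [BG1]. It uses the Douglas–Repka list of subalgebras of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, non-existence results from [BD], and more than a dozen cases for the kernels and Jordan form of a Rota–Baxter operator.

### What is new

The proofs of Theorems A and B below use no decomposition theorem of Onishchik or Koszul, no classification of simple algebras or their subalgebras, and no earlier result on PA-structures. They need only Levi's theorem, conjugacy of Borel subalgebras, and basic facts on semisimple Lie algebras and Cartan subalgebras.

Theorem A has a weaker hypothesis than the original. Theorem B merges five of the eight original types into one family. Section 5, which is not needed for A or B, takes the method one step further.

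**Theorem C.** *Suppose $(\mathfrak g,\mathfrak n)$ admits a PA-structure. Then $\mathfrak g\cong\mathfrak n$ in each of the following cases:*

1. *$\mathfrak g$ is unimodular and $\mathfrak n$ is semisimple;*
2. *$\mathfrak g$ is semisimple and $\mathfrak n$ is arbitrary.*

Part 2 is the theorem of [BDM1], with an elementary proof. Part 1 appears to be new. It proves Conjecture 3.5 of [BDM1], where $\mathfrak g$ is reductive. It also proves the non-existence conjectured in [BDM2] for $\mathfrak g$ perfect non-semisimple and $\mathfrak n$ simple or semisimple.

## 2. Transverse pairs

Call two homomorphisms $f,h\colon\mathfrak g\to\mathfrak n$ a *transverse pair* if the linear map $f-h$ is bijective. The following reformulation is known [BDV]; we include its proof.

**Lemma 1.** *Let $\mathfrak n$ be semisimple. Then $(\mathfrak g,\mathfrak n)$ admits a PA-structure if and only if there is a transverse pair $\mathfrak g\to\mathfrak n$.*

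*Proof.* The map $\operatorname{ad}\colon\mathfrak n\to\operatorname{Der}\mathfrak n$ is an isomorphism. So (2) and (3) say exactly that $x\cdot y=\{hx,y\}$ for a homomorphism $h\colon\mathfrak g\to\mathfrak n$. With $f=h+\mathrm{id}$, identity (1) becomes
$$[x,y]=\{fx,fy\}-\{hx,hy\}.$$
Since $h$ is a homomorphism, this says exactly that $f$ is one. For the converse, identify the two spaces by means of $f-h$. ∎

The key point is that one member of a pair may be conjugated while the other stays fixed. Let $\operatorname{Int}\mathfrak n$ be the group generated by the automorphisms $e^{\operatorname{ad}y}$, $y\in\mathfrak n$.

**Lemma 2.** *Let $\mathfrak g$ and $\mathfrak n$ be unimodular. If $(f,h)$ is a transverse pair, then so is $(f,\sigma h)$ for every $\sigma\in\operatorname{Int}\mathfrak n$.*

*Proof.* It suffices to treat $\sigma=e^{\operatorname{ad}y}$. Put $h_t=e^{t\operatorname{ad}y}h$ and $\varphi_t=f-h_t$, and let $D(t)=\det\varphi_t$ in fixed bases. At any $t$ with $D(t)\ne0$ we can write $y=fx-h_tx$ for some $x\in\mathfrak g$. Since $f$ and $h_t$ are homomorphisms, for all $z\in\mathfrak g$ we have
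$$\varphi_t'(z)=-\{fx-h_tx,\,h_tz\}=\{fx,\varphi_tz\}-\varphi_t[x,z].$$
Therefore
$$D'(t)/D(t)=\operatorname{tr}(\varphi_t^{-1}\varphi_t')=\operatorname{tr}\operatorname{ad}_{\mathfrak n}(fx)-\operatorname{tr}\operatorname{ad}_{\mathfrak g}(x)=0.$$
Thus $DD'=0$ for all $t$, and $D(1)^2=D(0)^2\neq0$. ∎

Determinants of this kind are a familiar tool for left-symmetric algebras [H]. Conjugating one summand of a reductive decomposition is a device of Onishchik [O]. The conclusion of Lemma 2 is essentially the property of Rota–Baxter operators called admissibility in [BGW, §2], where it is shown to fail in general.

## 3. Proof of Theorem A

Let $\mathfrak s$ be semisimple of rank $r(\mathfrak s)$, with $c(\mathfrak s)$ simple ideals. Let $\mathfrak b$ be a Borel subalgebra, and put $\mathfrak u=\mathfrak u^1=[\mathfrak b,\mathfrak b]$ and $\mathfrak u^{k+1}=[\mathfrak u,\mathfrak u^k]$. Then
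$$\dim\mathfrak s=\dim\mathfrak b+\dim\mathfrak u=r(\mathfrak s)+2\dim\mathfrak u,\tag{4}$$
$$\dim\mathfrak u/\mathfrak u^2=r(\mathfrak s),\qquad \dim\mathfrak u/\mathfrak u^3=2r(\mathfrak s)-c(\mathfrak s).\tag{5}$$
To see (5), recall that $\mathfrak u^k$ is spanned by the root vectors of height at least $k$. There are $r(\mathfrak s)$ roots of height one. The roots of height two correspond to pairs of adjacent nodes in the Dynkin diagram. Ignoring edge multiplicities, this diagram is a forest with $r(\mathfrak s)$ nodes and $c(\mathfrak s)$ components, so there are $r(\mathfrak s)-c(\mathfrak s)$ such pairs.

Now take a transverse pair $f,h\colon\mathfrak g\to\mathfrak n$ and a Levi decomposition $\mathfrak g=\mathfrak s\ltimes\mathfrak r$, with $\mathfrak b,\mathfrak u\subset\mathfrak s$ as above. The subalgebra $\mathfrak b+\mathfrak r$ is solvable, so each of $f$ and $h$ maps it into a Borel subalgebra of $\mathfrak n$. Borel subalgebras are conjugate under $\operatorname{Int}\mathfrak n$. By Lemma 2 we may therefore assume that $f$ and $h$ map it into the *same* Borel subalgebra $B$.

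Put $U=\{B,B\}$. Both $f$ and $h$ map $\mathfrak u^k$ into $U^k$. Hence the bijection $\varphi=f-h$ satisfies
$$\varphi(\mathfrak b+\mathfrak r)\subseteq B,\qquad\varphi(\mathfrak u^k)\subseteq U^k\quad(k\ge1).$$
By (4),
$$\dim(\mathfrak b+\mathfrak r)+\dim\mathfrak u=\dim\mathfrak g=\dim\mathfrak n=\dim B+\dim U.$$
This forces $\varphi(\mathfrak u)=U$. So $\dim\mathfrak u=\dim U$, and $\varphi$ induces surjections $\mathfrak u/\mathfrak u^k\to U/U^k$. Apply (5) to them.

- For $k=2$ we get $r(\mathfrak s)\ge r(\mathfrak n)$. By (4), $\dim\mathfrak s\ge\dim\mathfrak n=\dim\mathfrak g$. Hence $\mathfrak g=\mathfrak s$ and $r(\mathfrak g)=r(\mathfrak n)$.
- For $k=3$ we then get $c(\mathfrak g)\le c(\mathfrak n)$.

In particular, if $\mathfrak n$ is simple, so is $\mathfrak g$. Finally, suppose $\mathfrak g$ is simple. One of $f,h$ is nonzero, hence injective, hence an isomorphism. ∎

## 4. Proof of Theorem B

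In this section $\mathfrak n=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and $\mathfrak{sl}_2^{\,k}$ denotes the direct sum of $k$ copies of $\mathfrak{sl}_2$.

**Lemma 3.** *Every subalgebra of $\mathfrak{sl}_2^{\,k}$ is isomorphic to some $\mathfrak{sl}_2^{\,j}\oplus\mathfrak d(w_1,\dots,w_m)$ in which the $w_i$ span $\mathfrak a^*$.*

*Proof.* Let $\mathfrak s\ltimes\mathfrak r$ be a Levi decomposition of the subalgebra, and let $p_i$ be the projections to $\mathfrak{sl}_2$. Each $p_i(\mathfrak s)$ is $0$ or $\mathfrak{sl}_2$. In the latter case $p_i(\mathfrak r)$ is a solvable ideal of $\mathfrak{sl}_2$, hence zero. So $[\mathfrak s,\mathfrak r]=0$. Each simple ideal of $\mathfrak s$ embeds in $\mathfrak{sl}_2$ under some $p_i$, so $\mathfrak s\cong\mathfrak{sl}_2^{\,j}$.

Each $p_i(\mathfrak r)$ lies in a Borel subalgebra $\mathfrak b_i\cong\mathfrak r_2$. Hence $[\mathfrak r,\mathfrak r]$ lies in the abelian algebra $W=\bigoplus_i[\mathfrak b_i,\mathfrak b_i]$, on which $\mathfrak r$ acts diagonally.

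Let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak r$. It is abelian, because nilpotent subalgebras of $\mathfrak b_i$ are abelian. The Fitting decomposition gives a vector space complement $V$ to $\mathfrak c$ in $\mathfrak r$ with $V=[\mathfrak c,V]\subseteq W$. So $V$ is abelian and $\mathfrak c$ acts diagonalizably on it.

Write $\mathfrak c=\mathfrak a\oplus\mathfrak z$, where $\mathfrak z$ is the kernel of this action. Then $\mathfrak r=\mathfrak a\ltimes(V\oplus\mathfrak z)$, and the weights span $\mathfrak a^*$ because $\mathfrak a$ acts faithfully. ∎

### Necessity

If $\mathfrak g$ is unimodular, Theorem A shows that it is semisimple of dimension six. This is case (a).

Suppose $\mathfrak g$ is not unimodular. A transverse pair embeds $\mathfrak g$ in $\mathfrak n\oplus\mathfrak n=\mathfrak{sl}_2^{\,4}$. So $\mathfrak g$ has the form in Lemma 3, with $\sum w_i\ne0$. Abelian subalgebras of $\mathfrak{sl}_2^{\,4}$ have dimension at most four, since each projection has dimension at most one. With $d=\dim\mathfrak a$ we therefore have
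$$3j+d+m=6,\qquad 1\le d\le m\le4.$$
The solutions are $(j,d,m)=(1,1,2)$, $(0,3,3)$ and $(0,2,4)$. They give (b), (c) and (d) respectively.

### Sufficiency

The constructions are those of [BG1], written as pairs. Let $X_i,H_i,Y_i$ be the standard basis of the $i$-th copy of $\mathfrak{sl}_2$.

Suppose $w_1,\dots,w_{2d}$ are weights such that the sums $w_i+w_{d+i}$, $1\le i\le d$, form a basis of $\mathfrak a^*$. For $a\in\mathfrak a$ and $1\le i\le d$, set
$$\begin{aligned}
f(a)&=\tfrac12\textstyle\sum_{l=1}^d w_l(a)H_l,& f(v_i)&=X_i,& f(v_{d+i})&=0,\\
h(a)&=-\tfrac12\textstyle\sum_{l=1}^d w_{d+l}(a)H_l,& h(v_i)&=0,& h(v_{d+i})&=Y_i.
\end{aligned}\tag{6}$$
These are homomorphisms $\mathfrak d(w_1,\dots,w_{2d})\to\mathfrak{sl}_2^{\,d}$. Their difference maps $\mathfrak a$ bijectively onto the span of the $H_i$, sends $v_i$ to $X_i$, and sends $v_{d+i}$ to $-Y_i$. So they form a transverse pair.

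**(a)** Take the pair $(\mathrm{id},0)$.

**(b)** Take the direct sum of $(\mathrm{id},0)$ on $\mathfrak{sl}_2$ and the pair (6) with $d=1$ and weights $1,\lambda$.

**(c)** As a vector space, $\mathfrak n$ is the direct sum of the subalgebras $\langle X_1,H_1,X_2,H_2\rangle\cong\mathfrak r_2\oplus\mathfrak r_2$ and $\langle Y_1,Y_2+H_1\rangle\cong\mathfrak r_2$. Let $\mathfrak g$ be their direct product and let $f,h$ be the two projections.

**(d)** Put $s=\sum w_i\neq0$. Some sum $w_i+w_j$ with $i\ne j$ lies outside $\mathbb Cs$. Otherwise the identity
$$2w_i=(w_i+w_j)+(w_i+w_k)-(w_j+w_k)$$
would put every weight in $\mathbb Cs$. Renumber so that $w_1+w_3\notin\mathbb Cs$. Then
$$w_1+w_3\ \text{ and }\ w_2+w_4\ \text{ form a basis of }\mathfrak a^*,\tag{7}$$
and (6) applies with $d=2$.

This completes the classification.

### Comparison with the original list

It remains to recover the coordinates used in [BG1, Theorem 4.1]. Types (1), (2) and (4) there are (a), (b) and (c). The other types are algebras $\mathfrak d(w_1,\dots,w_4)$. Their weights can be read off from the brackets, up to the irrelevant sign change $a\mapsto-a$.

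| Type | Weights | Conditions |
|---|---|---|
| (3) | $(1,0),(\lambda,0),(0,1),(0,\mu)$ | $(\lambda,\mu)\ne(-1,-1)$ |
| (5) | $(1,0),(0,1),(0,\alpha),(0,\beta)$ | $\alpha\ne0$; $\beta\ne0,-1$ |
| (6) | $(1,0),(\lambda,1),(0,\alpha),(0,0)$ | $\lambda\ne0$; $\alpha\ne0,-1$ |
| (7) | $(1,0),(\lambda,\alpha_1),(0,1),(0,\alpha_2)$ | $\lambda\alpha_1\alpha_2\ne0$; $(\lambda,\alpha_2)\ne(-1,-\alpha_1-1)$ |
| (8a) | $w_1=(1,\alpha_1),\ w_2=(\alpha_2,1),\ Mw_1,\ Mw_2$ | $\alpha_1\alpha_2\ne1$; $\alpha_4,\alpha_7\ne0,-1$ |
| (8b) | $w_1=(1,\alpha_1),\ w_2=(\alpha_2,\alpha_3),\ Mw_1,\ Mw_2$ | $\alpha_3\ne\alpha_1\alpha_2$; $\alpha_1\ne0,1$ |

Here $M=\operatorname{diag}(\alpha_4,\alpha_7)$ in type (8a), and $M(x,y)=(\alpha_1-1)(x,y)-(0,\alpha_1^2x)$ in type (8b).

In every row the weights span the plane and have nonzero sum. In the last two rows that sum is $(1+M)(w_1+w_2)$. So all these algebras belong to (d).

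Conversely, take weights as in (d). We may permute them and change coordinates. The nonzero weights lie on exactly two, three or four lines through the origin.

*Two lines.* If each line contains at most two nonzero weights, we get type (3). Otherwise one line contains three, and two of these have nonzero sum. Normalizing those two to $(0,1)$ and $(0,\beta)$ gives type (5).

*Three lines.* If no weight is zero, two weights share a line and we get type (7). Otherwise say $w_4=0$ and $k_1w_1+k_2w_2+k_3w_3=0$, with all $k_i\ne0$. Since $\sum w_i\ne0$, we may assume $k_2\ne k_3$. Choose coordinates with $w_1=(1,0)$ and $w_3=(0,-k_2/k_3)$. Then $w_2=(-k_1/k_2,1)$, which gives type (6).

*Four lines.* Number the weights so that (7) holds, and define $M$ by $Mw_1=w_3$ and $Mw_2=w_4$. Both $M$ and $1+M$ are invertible.

If $M$ is diagonalizable, use coordinates that diagonalize it. Since $w_1,w_2$ are independent, we can swap the coordinates if necessary and rescale them so that $w_1=(1,\alpha_1)$ and $w_2=(\alpha_2,1)$. This is type (8a).

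Otherwise $M=(\alpha_1-1)+N$, with $N\ne0$, $N^2=0$ and $\alpha_1\ne0,1$. After exchanging $(w_1,w_3)$ with $(w_2,w_4)$ if necessary, $Nw_1\ne0$. Then $w_1,Nw_1$ is a basis. Choosing coordinates with $w_1=(1,\alpha_1)$ and $Nw_1=(0,-\alpha_1^2)$ gives type (8b). ∎

## 5. Proof of Theorem C

**Part 1.** By Theorem A, $\mathfrak g=\bigoplus_{i=1}^p\mathfrak g_i$ and $\mathfrak n=\bigoplus_{j=1}^q\mathfrak n_j$ are sums of simple ideals, with $p\le q$ and $r(\mathfrak g)=r(\mathfrak n)$.

Take a transverse pair $(f,h)$ and a Cartan subalgebra $\mathfrak t$ of $\mathfrak g$. Each of $f(\mathfrak t)$ and $h(\mathfrak t)$ consists of commuting semisimple elements, so each lies in a Cartan subalgebra of $\mathfrak n$. By conjugacy of Cartan subalgebras and Lemma 2, we may assume that both lie in the same one, $T$. Equality of ranks gives $(f-h)(\mathfrak t)=T$.

Consider the linear map
$$\beta\longmapsto f^*\beta-h^*\beta$$
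from invariant symmetric bilinear forms on $\mathfrak n$ to those on $\mathfrak g$. We claim that it is injective.

Suppose $\beta\ne0$ lies in its kernel. On some $\mathfrak n_j$, the form $\beta$ is a nonzero multiple of the Killing form. Let $\alpha$ be a root of this ideal, with coroot $H\in T$. Then $\beta(H,H)\ne0$, and $2\beta(z,H)=\alpha(z)\beta(H,H)$ for all $z\in T$. Choose $x\in\mathfrak t$ with $fx=hx+H$; in particular $x\ne0$. Then
$$0=\beta(fx,fx)-\beta(hx,hx)=\bigl(\alpha(hx)+1\bigr)\beta(H,H).$$
So $\alpha(hx)=-1$, and $fx=hx-\alpha(hx)H=s_\alpha(hx)$. The reflection $s_\alpha$ is induced by some $\sigma\in\operatorname{Int}\mathfrak n$. Thus $(f-\sigma h)x=0$, contrary to Lemma 2. This proves the claim.

The two spaces of forms have as bases the Killing forms of the simple ideals. Since $p\le q$, the claim shows that $p=q$ and that the matrix of our map is invertible. A nonzero term of its determinant gives a permutation $\pi$ such that, for each $i$, one of $f,h$ induces a nonzero homomorphism $\mathfrak g_i\to\mathfrak n_{\pi(i)}$. These homomorphisms are injective. Since $\dim\mathfrak g=\dim\mathfrak n$, they are all isomorphisms.

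**Part 2.** By Part 1 it suffices to show that $\mathfrak n$ is semisimple. By (2) and (3), $\mathfrak g$ acts on $\mathfrak n$ by derivations, so we can form $\mathfrak e=\mathfrak n\rtimes\mathfrak g$. The map $h(x)=(0,x)$ is a homomorphism $\mathfrak g\to\mathfrak e$, and by (1) so is $f(x)=(x,x)$. Their difference maps $\mathfrak g$ bijectively onto the ideal $\mathfrak n$.

For $y\in\mathfrak n$, the maps $f-e^{t\operatorname{ad}y}h$ still take values in $\mathfrak n$. The computation in Lemma 2 applies to them unchanged, because the trace of $\operatorname{ad}(fx)$ on $\mathfrak n$ vanishes when $\mathfrak g=[\mathfrak g,\mathfrak g]$. So $f-e^{\operatorname{ad}y}h$ has image $\mathfrak n$ for every $y\in\mathfrak n$.

The Levi–Malcev theorem says that every semisimple subalgebra lies in a Levi subalgebra, and that any two Levi subalgebras are conjugate by some $e^{\operatorname{ad}y}$ with $y$ in the radical. The radical of $\mathfrak e$ lies in $\mathfrak n$, since $\mathfrak e/\mathfrak n$ is semisimple. We can therefore choose $y\in\mathfrak n$ so that $f(\mathfrak g)$ and $e^{\operatorname{ad}y}h(\mathfrak g)$ lie in one Levi subalgebra $S$. Then $\mathfrak n\subseteq S$. So $\mathfrak n$ is an ideal of $S$, and hence semisimple. ∎
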